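# Algebraic fields of finite computable dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 2$ we construct an algebraic extension of $\mathbb Q$ with exactly $n$ computable copies up to computable isomorphism. This answers a question of Hirschfeldt, Kramer, Miller and Shlapentokh. More generally, such fields exist in every characteristic and every finite transcendence degree, except among the algebraic extensions of $\mathbb F_p$, where they are known to be impossible.

## 1. Introduction

The *computable dimension* of a structure is the number of its computable copies up to computable isomorphism. A structure of dimension $1$ is *computably categorical*.

### Previous results

Goncharov [G80] constructed structures of every finite computable dimension. Hirschfeldt, Khoussainov, Shore and Slinko [HKSS] found examples among integral domains. Miller, Poonen, Schoutens and Shlapentokh [MPSS] found examples among fields of any characteristic, by coding arbitrary graphs into fields. Their examples have infinite transcendence degree. As they note, algebraic fields admit no such universal coding.

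For algebraic fields, the known results rule out finite dimension greater than $1$ in special cases.

- Normal algebraic extensions of a prime field are computably categorical [FS]. This covers all algebraic fields of positive characteristic.
- A structure has infinite dimension if two of its computable copies are $\Delta^0_2$-isomorphic but not computably isomorphic [G82]. Algebraic fields with a splitting algorithm are $\Delta^0_2$-categorical [M], so their dimension is $1$ or $\omega$.

Miller [M] showed that algebraic fields need not be $\Delta^0_2$-categorical. Hirschfeldt, Kramer, Miller and Shlapentokh [HKMS] close their paper with the open question of whether an algebraic field can have finite computable dimension greater than $1$. (An early abstract of that paper announced a negative answer. The claim was dropped from the final version.)

### New results

**Theorem A.** *Let $n\ge2$.*

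1. *There is a computable algebraic extension of $\mathbb Q$ of computable dimension $n$.*
2. *There is a computable field of computable dimension $n$, characteristic $p$ and finite transcendence degree $d$ if and only if $p=0$ or $d\ge1$.*

**Theorem B.** *For every $n\ge2$ there are a computably categorical algebraic extension $F$ of $\mathbb Q$ and an element $a\in F$ such that the structure $(F,a)$ and the quadratic extension $F(\sqrt a)$ both have computable dimension $n$.*

### Method and credit

Our method resembles the technique of *safe extensions* of Harrison-Trainor, Melnikov and Montalbán [HMM]. They make a finite commitment only after seeing, for every level of higher priority, a computably enumerable certificate that the commitment is safe. They recover from wrong guesses because independent tuples are *locally indistinguishable*. Their theorem produces $\Delta^0_2$-isomorphic copies, and hence infinite dimension. Our construction has loose analogues of these two ideas, but bounds the dimension from above.

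In this analogy, Galois conjugates take the place of independent tuples. We distinguish one conjugate by adjoining its square root, and we can later restore indistinguishability by adjoining square roots of the others. This algebraic device also appears in [M, HKMS]. It lets us impose revocable linear constraints on isomorphisms. We finish replacing one constraint by another only after the relevant higher-priority copies have certified that the replacement is safe.

The moving vertices of Section 2 are a form of Goncharov's special components [G80]. Obtaining finite dimension by naming a constant in a computably categorical structure is an idea from [CGKS], also used in [T].

Throughout, $n\ge2$ is fixed and $\Gamma=\mathbb Z/n\mathbb Z$.

## 2. A graph with revocable edges

A *revocable graph* consists of:

- computable sets $V$ of vertices and $E$ of edges;
- computable maps giving each edge $e$ a tail $e^-$ and a head $e^+\ne e^-$;
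- a c.e. set $D\subseteq E$ of *deleted* edges.

Parallel edges are allowed. The edges in $S=E\setminus D$ are the *surviving* edges. Connectivity ignores orientation.

For $x:V\to\Gamma$, put $\partial x(e)=x(e^+)-x(e^-)$. A partial function $c:E\to\Gamma$ is *exact on* $H\subseteq E$ if it is defined on $H$ and agrees there with some $\partial x$.

**Proposition 2.1.** *There is a revocable graph with vertices $b_0,b_1$ such that:*

(a) *$b_0$ and $b_1$ lie in different components of $(V,S)$.*

(b) *If $x:V\to\Gamma$ is computable and $\partial x=0$ on $S$, then $x(b_0)=x(b_1)$.*

(c) *If $c:E\to\Gamma$ is computable and exact on $S$, then $c=\partial x$ on $S$ for some computable $x$.*

Think of $b_0,b_1$ as the banks of a river. The strategy for $c$ runs a ferry between them and finds values $r_0,r_1$ that $c$ takes infinitely often on its moorings at the two banks. Lower-priority vertices cross only on this ferry. They board or land at $b_\varepsilon$ only when its mooring has value $r_\varepsilon$. This will keep their $x$-values fixed as they cross.

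### 2.1. The construction

Let $V=E=\omega$, with $b_0=0$ and $b_1=1$. Edges are numbered in order of creation. An edge is *present* if it has been created and not yet deleted. Let $\varphi_0,\varphi_1,\dots$ list the partial computable functions $\omega\to\Gamma$.

The *outcomes* are the pairs $r=(r_0,r_1)\in\Gamma^2$ and a symbol $w$. Order them from left to right with $w$ rightmost. A *node* is a finite string of outcomes. Write $\varphi_\alpha=\varphi_{|\alpha|}$. The *carrier* of a node $\beta$ is the longest $\alpha$ such that $\alpha^\frown r\subseteq\beta$ for some pair $r$, if there is such an $\alpha$.

Initially all nodes are inactive. An active node $\beta$ has:

- a vertex $v_\beta$;
- a *goal* $g_\beta\in\{0,1\}$;
- a bit $\pi_\beta(r)$ for each pair $r$;
- one *current* edge and at most one *old* edge.

We say that $\beta$ *owns* the edges it creates. Each has head $v_\beta$. It is either a *mooring at $\varepsilon$*, with tail $b_\varepsilon$, or a *link*, whose tail is the vertex of the carrier of $\beta$. A node is *moored at $\varepsilon$* if its current edge is a mooring at $\varepsilon$.

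To *activate* $\beta$ at stage $s$, choose $v_\beta$ larger than $s$, $1$ and all vertices chosen so far. Create a mooring at $0$ as its current edge. Set $g_\beta=1$, and set every $\pi_\beta(r)$ to $0$.

To *initialize* $\beta$, delete its present edges and make it inactive.

When $\beta$ *tries a step*, it acts as follows.

- Suppose $\beta$ has no carrier. It deletes its current edge, creates a mooring at $g_\beta$ as its new current edge, and flips $g_\beta$.
- Suppose $\beta$ has a carrier. The carrier will be moored, say at $\varepsilon$.
  - If $\beta$ is moored at $\varepsilon$, it *boards*: it creates a link.
  - If its current edge is a link and $g_\beta=\varepsilon$, it *lands*: it creates a mooring at $\varepsilon$ and flips $g_\beta$.
  - Otherwise it does nothing.

On boarding or landing, the new edge becomes current. The former current edge becomes old and is **not yet deleted**.

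Let $H_\alpha$ be the finite set of present edges owned by $\alpha$ or by a node extending $\alpha^\frown r$ for some pair $r$. When visited at stage $s$, the node $\alpha$ is *safe* if $\varphi_\alpha$ converges on $H_\alpha$ within $s$ steps and is exact on $H_\alpha$. This is decidable.

**Stage $s$.** Starting at the root, visit nodes of lengths $0,\dots,s$. Each visited node $\alpha$ chooses an outcome $o$ by the following rules, and the next node is $\alpha^\frown o$.

1. If $\alpha$ is inactive, activate it and take outcome $w$.
2. If $\alpha$ is active but not safe, take outcome $w$.
3. If $\alpha$ is active and safe, first delete the old edges of all nodes whose carrier is $\alpha$. Then:
   - If the current edge $e$ of $\alpha$ is a mooring at $\varepsilon$, and some pair $r$ satisfies $\pi_\alpha(r)=\varepsilon$ and $r_\varepsilon=\varphi_\alpha(e)$, take the leftmost such $r$ as the outcome and flip $\pi_\alpha(r)$.
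   - Otherwise, try a step and take outcome $w$.

Let $\delta_s$ be the resulting string of outcomes. End the stage by initializing every node to the right of $\delta_s$.

If a node with carrier $\alpha$ is visited, then $\alpha$ took a pair outcome earlier in that stage. So $\alpha$ is moored and the visited node has no old edge. The instructions are therefore well defined.

Initializing a node also initializes all its extensions. Hence the carrier of an active node is active, and keeps the same vertex for as long as that node remains active.

### 2.2. Verification

**Lemma 2.2.** *At no time do the present edges connect $b_0$ to $b_1$.*

*Proof.* Suppose $\beta$ has an old edge, and let $\alpha$ be its carrier. When that edge became old, the two edges of $\beta$ and the current mooring of $\alpha$ formed a triangle on $v_\beta$, $v_\alpha$ and one bank. This remains true while the old edge is present. Indeed, before either node steps again, $\alpha$ is found safe and deletes the old edge. Initializing either node also deletes it.

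Give $b_\varepsilon$ *side* $\varepsilon$. By induction on $|\beta|$, give the vertex of each active node $\beta$ the side of the tail of its current edge. Current edges join vertices of the same side by definition. Old edges do so by the previous paragraph. ∎

Any finite set of surviving edges is simultaneously present at some time. This proves (a).

The tree of nodes is finitely branching. Let the *true path* be the leftmost path all of whose nodes are visited infinitely often. If $\rho$ is on it, then $\delta_s$ is to the left of $\rho$ only finitely often. Consequently:

- $\rho$ is initialized only finitely often;
- only finitely many nodes to the left of $\rho$ are ever visited;
- every node to the right of $\rho$ is initialized infinitely often, and so owns no surviving edge.

If $\alpha^\frown r$ is on the true path and $r$ is a pair, then the rule for $\pi_\alpha(r)$ gives:

(∗) *At the late stages where $\alpha$ takes outcome $r$, it is moored alternately at $0$ and at $1$.*

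**Lemma 2.3.** *Let $\alpha$ be on the true path, and suppose that the partial function $\varphi_\alpha$ is exact on $S$. Then $\alpha^\frown r$ is on the true path for some pair $r$.*

*Proof.* Suppose not. Work after a stage beyond which $\alpha$ remains active and takes only outcome $w$. Nodes below its pair outcomes are no longer visited. So $H_\alpha$ gains an edge only when the current edge of $\alpha$ changes.

*Case 1: the current edge changes only finitely often.* Then $H_\alpha$ is eventually constant, and its final value consists of surviving edges. Hence $\alpha$ is safe at every late visit. Since it takes outcome $w$, it tries a step each time.

If $\alpha$ has no carrier, the step changes its current edge, a contradiction. Otherwise let $\gamma$ be its carrier, with $\gamma^\frown r\subseteq\alpha$. All entries of $\alpha$ after $\gamma^\frown r$ equal $w$. Since $w$ is rightmost and $\alpha$ is on the true path, $\alpha$ is visited at all but finitely many of the stages where $\gamma$ takes outcome $r$. By (∗), it tries steps with $\gamma$ moored at each bank. Whatever its current edge and goal are, one of these tries makes it board or land. This is again a contradiction.

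*Case 2: the current edge changes infinitely often.* Then $\alpha$ leaves infinitely many moorings at each bank. It is safe whenever it does so, and therefore $\varphi_\alpha$ is defined on these moorings. For each $\varepsilon$, choose a value $r_\varepsilon$ that $\varphi_\alpha$ takes on infinitely many of those at $\varepsilon$. Put $r=(r_0,r_1)$.

The bit $\pi_\alpha(r)$ no longer changes. Let its value be $\varepsilon$. Consider a late stage at which $\alpha$ leaves a mooring at $\varepsilon$ with value $r_\varepsilon$. At this stage rule 3 requires $\alpha$ to take a pair outcome instead of stepping, a contradiction. ∎

**Proof of (b).** Given such an $x$, define $\varphi(e)=0$ if $\partial x(e)=0$, and leave $\varphi(e)$ undefined otherwise. This partial computable function is exact on $S$. Take $\alpha$ on the true path with $\varphi_\alpha=\varphi$, and let $v$ be its final vertex.

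By Lemma 2.3 and (∗), $\alpha$ is found safe while moored at each bank. So $\varphi$ is defined on an edge from $b_0$ to $v$ and on an edge from $b_1$ to $v$. Hence $x(b_0)=x(v)=x(b_1)$. ∎

**Proof of (c).** Take $\alpha$ on the true path with $\varphi_\alpha=c$, and let $v$ be its final vertex. By Lemma 2.3, the true path contains $\rho=\alpha^\frown r$ for some pair $r$. Let $s_0$ be the last stage at which $\rho$ is initialized, or $-1$ if there is none.

Let $U$ be the set of vertices chosen after stage $s_0$ by nodes $\beta\supseteq\rho$. It is computable, since a vertex chosen at stage $s$ exceeds $s$. For $u\in U$, let $e_u$ be the mooring created when $u$ was chosen. Define
$$x(v)=0,\qquad x(b_\varepsilon)=-r_\varepsilon,\qquad x(u)=x(b_0)+c(e_u)\quad(u\in U).$$

*Claim. Every edge $e$ with head in $U$ satisfies $c(e)=\partial x(e)$.*

We use induction on the order of creation. The claim holds for the edges $e_u$ by definition.

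Any other such edge $e$ is created at some stage $s$ when a node $\beta\supseteq\rho$ boards or lands. The carrier $\gamma$ of $\beta$ either equals $\alpha$ or extends $\rho$. The edge $e$ forms a triangle with the former current edge $e'$ of $\beta$ and the current mooring $e''$ of $\gamma$.

The equation holds for $e'$ by induction, and likewise for $e''$ if $\gamma\supseteq\rho$. If $\gamma=\alpha$, then $\alpha$ took outcome $r$ at stage $s$. In that case $e''$ is a mooring at some $\varepsilon$ with
$$c(e'')=r_\varepsilon=x(v)-x(b_\varepsilon),$$
so the equation again holds for $e''$.

Let $s'>s$ be the next stage at which $\alpha$ is visited and found safe. It exists because $\rho$ is on the true path. The triangle is still present when that test is made:

- During the rest of stage $s$, only proper extensions of $\beta$ act. They delete none of the three edges, and neither $\beta$ nor $\gamma$ is initialized.
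- From then until the test, $\alpha$ can only take outcome $w$ under rule 2, and no extension of $\rho$ is visited. Thus $e$ and $e''$ remain current, and $\gamma$ does not delete $e'$.
- For $s<s''<s'$, the string $\delta_{s''}$ neither extends $\rho$ nor lies to its left. So neither $\alpha$ nor any extension of $\rho$ is initialized.

The triangle therefore lies in $H_\alpha$ at the test, so $c$ is exact on it. Then $c-\partial x$ is exact on the triangle and vanishes on two of its edges. It vanishes on the third as well. This proves the claim.

Let $W$ be the set of surviving edges whose head is not in $U$. The owner of such an edge cannot lie to the right of $\rho$. Nor can it extend $\rho$, since edges created by such nodes through stage $s_0$ were deleted. So the owner is a proper initial segment of $\rho$ or lies to the left of $\rho$. Only finitely many such nodes are ever visited, and each has at most two present edges at any time. Hence $W$ is finite.

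The tail of an edge in $W$ is a bank or a vertex of an initial segment of its owner. So no edge of $W$ touches $U$.

All edges of $W$ are present at all late stages. By Lemma 2.2 and (∗), no two of $b_0,b_1,v$ are connected by edges of $W$. Choose $y$ with $c=\partial y$ on $W$. After adding a constant on each component of $W$, we may assume that $y$ agrees with $x$ at $b_0,b_1,v$.

Extend $x$ by $y$ on the endpoints of $W$, and by $0$ on all remaining vertices. This uses only finitely much additional information, so $x$ is computable. By the claim, $c=\partial x$ on $S$. ∎

This completes the proof of Proposition 2.1.

### 2.3. Adding one edge

For a revocable graph $G$, let $Z(G)$ be the group of computable functions $E\to\Gamma$ that are exact on $S$. Let $B(G)$ be the subgroup of those that agree on $S$ with $\partial x$ for a computable $x$.

Let $G_0$ be the graph of Proposition 2.1. Obtain $G_1$ from it by adding an edge $e_*$ from $b_0$ to $b_1$ that is never deleted.

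**Corollary 2.4.** *We have $Z(G_0)=B(G_0)$ and $Z(G_1)/B(G_1)\cong\Gamma$.*

*Proof.* The first statement is (c). For $i\in\Gamma$, let $c_i$ have value $i$ on $e_*$ and $0$ elsewhere.

By (a), $c_i\in Z(G_1)$: take $x=i$ on the surviving component of $b_1$ in $G_0$, and $x=0$ elsewhere. By (c), every member of $Z(G_1)$ is congruent to some $c_i$ modulo $B(G_1)$. By (b), $c_i\in B(G_1)$ only if $i=0$. ∎

## 3. From graphs to fields

Let $k$ be $\mathbb Q$ or $\mathbb F_p(t)$, and let $\Omega$ be a computable separable closure of $k$. We use the following standard facts [FS; Ra; FJ, Ch. 19].

- Polynomials over finite subextensions of $\Omega/k$ can be factored, uniformly in the subextension. Hence degrees and automorphism groups of these extensions can be computed.
- Every computable separable algebraic extension of $k$ embeds computably into $\Omega$ over $k$. One extends the embedding one generator at a time.

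We regard a c.e. subfield of a computable field as a computable field by enumerating it without repetition.

Put $\wp(Y)=Y^2$ if $\operatorname{char}k\ne2$, and $\wp(Y)=Y^2+Y$ if $\operatorname{char}k=2$. Fix a revocable graph $G$.

**Lemma 3.1.** *One can compute cyclic extensions $K_v/k$ of degree $n$ with generators $\sigma_v$ of their Galois groups, for $v\in V$, and elements $a_{e,i},y_{e,i}\in\Omega$, for $e\in E$ and $i\in\Gamma$, with the following properties. Let $L$ be the compositum of the $K_v$.*

1. *$\operatorname{Gal}(L/k)=\{\sigma_x:x\in\Gamma^V\}\cong\Gamma^V$, where $\sigma_x$ acts on $K_v$ as $\sigma_v^{x(v)}$.*
2. *$a_{e,i}\in L$, and $\sigma_x(a_{e,i})=a_{e,i+\partial x(e)}$.*
3. *$\wp(y_{e,i})=a_{e,i}$, and any $m$ of the $y_{e,i}$ with distinct indices generate an extension of $L$ of degree $2^m$.*

*Proof.* Process the vertices and edges in a computable order, with each edge after its endpoints. At each step let $N$ be the finite extension of $k$ generated by all earlier choices.

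*A vertex $v$.* Choose a cyclic extension $K_v/k$ of degree $n$ with $[NK_v:N]=n$, and a generator $\sigma_v$. For existence, it suffices to make $K_v$ totally ramified at a prime $P$ that is unramified in $N$.

For $k=\mathbb Q$, take a large prime $P\equiv1\pmod n$ and the subfield of degree $n$ in $\mathbb Q(\zeta_P)$.

For $k=\mathbb F_p(t)$, the Carlitz cyclotomic extension of conductor $P^m$ is totally ramified at $P$ and has Galois group $(\mathbb F_p[t]/P^m)^\times$ [Ro, Ch. 12]. Choose $P$ of large degree such that the prime-to-$p$ part of $n$ divides $p^{\deg P}-1$. The class of $1+P$ has $p$-power order at least $m$. So for large $m$ the group has exponent divisible by $n$, and hence has a cyclic quotient of order $n$.

*An edge $e$ from $u$ to $v$.* Let $K_e\subseteq K_uK_v$ be the fixed field of $(\sigma_u,\sigma_v)$. It is cyclic of degree $n$ over $k$. If $\tau$ is the restriction of $(1,\sigma_v)$, then $(\sigma_u^i,\sigma_v^j)$ acts on $K_e$ as $\tau^{j-i}$.

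Choose $a\in K_e$, put $a_{e,i}=\tau^i(a)$, and choose roots $y_{e,i}$ of $\wp(Y)=a_{e,i}$, subject to
$$[N(y_{e,i}:i\in\Gamma):N]=2^n.$$

To see that this is possible, use Chebotarev's theorem to find a prime $Q$ of $k$ that splits completely in $N$. By weak approximation, some $a\in K_e$ has valuation $-1$ at one prime above $Q$ and valuation $0$ at the others. For each $i$ there is then a prime of $N$ at which $a_{e,i}$ has valuation $-1$ and every other $a_{e,j}$ has valuation $0$.

Thus no nonempty product of distinct $a_{e,i}$ is a square in $N$. In characteristic $2$, no nonempty sum of distinct $a_{e,i}$ lies in $\wp(N)$, since a negative valuation of $y^2+y$ is even. Kummer theory, or Artin–Schreier theory in characteristic $2$, gives the required degree.

The conditions imposed at each step are decidable, so the choices can be found by search. After $j$ vertices and $j'$ edges, the field generated has degree $n^j2^{nj'}$ over $k$, the largest possible value. This gives (1) and (3). Part (2) follows from the action on $K_e$. ∎

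Let $M=L(y_{e,i}:e\in E,\ i\in\Gamma)$. It is Galois over $k$, and its Galois group has exponent dividing $2n$. By (2) and (3), each $\sigma_x$ extends to an automorphism $\hat\sigma_x$ of $M$ with
$$\hat\sigma_x(y_{e,i})=y_{e,i+\partial x(e)}.$$
If $x$ is computable, then so is $\hat\sigma_x$: search for an expression of the input as a polynomial over $k$ in the generators.

For $c:E\to\Gamma$, define
$$F_c=L\bigl(y_{e,i}: e\in D\text{ or }i=c(e)\bigr).$$
If $c$ is computable, this is a c.e. subfield of $\Omega$. We write $F_0$ for the field given by the zero function. By (3),
$$y_{e,i}\in F_c\iff e\in D\text{ or }i=c(e).\tag{3.1}$$
In particular, $F_c=F_{c'}$ if and only if $c=c'$ on $S$.

**Proposition 3.2.**

1. *If $c\in Z(G)$, then $F_c\cong F_0$ over $k$.*
2. *For $c,c'\in Z(G)$, there is a computable $k$-isomorphism $F_c\to F_{c'}$ if and only if $c'-c\in B(G)$.*
3. *Every computable extension of $k$ that is $k$-isomorphic to $F_0$ is computably $k$-isomorphic to $F_c$ for some $c\in Z(G)$.*

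*Proof.* A $k$-embedding $f:F_c\to\Omega$ restricts to some $\sigma_x$ on $L$. It sends a root of $\wp(Y)=a_{e,i}$ to a root of $\wp(Y)=a_{e,i+\partial x(e)}$. The two roots of such an equation generate the same field over $L$. Hence
$$f(F_c)=F_{c+\partial x}.\tag{3.2}$$

(1) If $c=\partial x$ on $S$, then $\hat\sigma_x$ maps $F_0$ onto $F_c$.

(2) If $c'-c=\partial x$ on $S$ with $x$ computable, use $\hat\sigma_x$. Conversely, let $f:F_c\to F_{c'}$ be a computable $k$-isomorphism with $f|_L=\sigma_x$. We can compute $x(v)$ by evaluating $f$ on a primitive element of $K_v$. By (3.1) and (3.2), $c'-c=\partial x$ on $S$.

(3) Embed the given field computably into $\Omega$ over $k$. The image is c.e., and by (3.2) it equals $F_{\partial x}$ for some $x$, which need not be computable. For each $e$, enumerate the image until some $y_{e,i}$ appears, and put $c(e)=i$. Then $c$ is total and computable. By (3.1), $c=\partial x$ on $S$. So $c\in Z(G)$, and the image is $F_c$. ∎

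**Proof of Theorem A(1).** Take $k=\mathbb Q$. Every field isomorphism is then a $k$-isomorphism. By Proposition 3.2, the computable dimension of $F_0$ is $|Z(G)/B(G)|$. For $G=G_1$, this is $n$ by Corollary 2.4. ∎

**Proof of Theorem B.** Take the data of Lemma 3.1 for $k=\mathbb Q$ and $G_1$. Omitting $e_*$ gives data for $G_0$. Let $F$ be the field associated with $G_0$ and the zero function, and put $a=a_{e_*,0}\in L\subseteq F$.

By Corollary 2.4 and Proposition 3.2, $F$ is computably categorical. Its quadratic extension $F(\sqrt a)$ is the field just shown to have dimension $n$.

The conjugates of $a$ are the $n$ distinct elements $a_{e_*,i}$. Since $F$ is computably categorical, every computable copy of $(F,a)$ is computably isomorphic to some $(F,a_{e_*,i})$.

Each of these $n$ structures is a copy of $(F,a)$. Indeed, by Proposition 2.1(a) there is an $x$ with $\partial x=0$ on the surviving edges of $G_0$ and $\partial x(e_*)=i$. Then $\hat\sigma_x$ restricts to an automorphism of $F$ sending $a$ to $a_{e_*,i}$.

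Finally, a computable automorphism of $F$ restricts on $L$ to some $\sigma_x$, where $x$ is computable and $\partial x=0$ on the surviving edges of $G_0$. By Proposition 2.1(b), it fixes every $a_{e_*,i}$. So no two of the $n$ structures are computably isomorphic. ∎

## 4. Other characteristics and transcendence degrees

From now on $G=G_1$. Write $Z=Z(G_1)$ and $B=B(G_1)$.

### 4.1. Characteristic $p$ and transcendence degree one

Let $k=\mathbb F_p(t)$. Proposition 3.2 controls only isomorphisms that fix $t$. We enlarge the fields so that every isomorphism does.

Choose distinct primes $\ell_0,\ell_1$ not dividing $2np(p^{2n}-1)$. Computably choose compatible systems of roots in $\Omega$, and put
$$J=k\bigl(t^{1/\ell_0^j},\,(t+1)^{1/\ell_1^j}:j\in\omega\bigr),\qquad T_c=F_cJ.$$

By Eisenstein's criterion and coprimality, the $j$th layer of $J$ has degree $\ell_0^j\ell_1^j$ over $k$. It has the same degree after extending constants to $\overline{\mathbb F}_p$, so $\mathbb F_p$ is algebraically closed in $J$.

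These degrees are prime to $2n$, so $J$ and $M$ are linearly disjoint over $k$. Hence
$$T_c\cong F_c\otimes_kJ,\qquad T_c\cap M=F_c.\tag{4.1}$$

The field $MJ$ contains no primitive $\ell_i$th root of unity $\zeta$. Otherwise $J(\zeta)/J$ would be a cyclic subextension of $MJ/J$, so its degree would divide $2n$. That degree is the order of $p$ modulo $\ell_i$, contrary to the choice of $\ell_i$. Thus the chosen roots of $t$ and $t+1$ are unique in $MJ$.

**Lemma 4.1.** *Every isomorphism $f:T_c\to T_{c'}$ fixes $t$.*

*Proof.* Put $u=f(t)$ and $\ell=\ell_0$. Let
$$N=\overline{\mathbb F}_p(t,u),\qquad N_\infty=N(t^{1/\ell^j}:j\in\omega).$$
Every finite subextension of $\overline{\mathbb F}_pMJ/N_\infty$ has degree prime to $\ell$. For each $j$, the element $u$ has an $\ell^j$th root in $T_{c'}$. By Kummer theory that root has $\ell$-power degree over $N_\infty$, so it lies in $N_\infty$.

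All finite subextensions of $N_\infty/N$ are cyclic. By Kummer theory again, $t$ and $u$ generate a cyclic subgroup of $N^\times/(N^\times)^{\ell^j}$ for every $j$.

The group $N^\times/\overline{\mathbb F}_p^{\,\times}$ is free abelian, since it embeds in the divisor group of the function field $N$. Two independent elements of a free abelian group generate a noncyclic subgroup modulo $\ell^j$ for large $j$. So $t$ and $u$ are multiplicatively dependent modulo constants.

All nonzero constants are roots of unity, so
$$u^m=t^h$$
for some nonzero integers $m,h$. Since Frobenius is injective, we may assume that $p$ does not divide both $m$ and $h$.

The derivation $d/dt$ extends to the separable extension $T_{c'}$ of $k$. Denote it by $z\mapsto\dot z$. Applying $f$ shows that $T_{c'}$ is also separable algebraic over $\mathbb F_p(u)$. Hence $\dot u\ne0$, since otherwise the derivation would vanish on all of $T_{c'}$.

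Differentiating gives $m\dot u/u=h/t$, so both $m$ and $h$ are nonzero modulo $p$. The same argument applies to $t+1$, $u+1$ and $\ell_1$. Thus there are $\lambda,\mu\in\mathbb F_p^\times$ with
$$\frac{\dot u}{u}=\frac{\lambda}{t},\qquad \frac{\dot u}{u+1}=\frac{\mu}{t+1}.$$
Eliminating $\dot u$ gives
$$u=\frac{\mu t}{(\lambda-\mu)t+\lambda}.$$
Since $u^m=t^h$, this rational function has no pole outside $\{0,\infty\}$. Therefore $\lambda=\mu$ and $u=t$. ∎

**Proposition 4.2.** *The fields $T_c$ with $c\in Z$ are copies of $T_0$, and every computable copy of $T_0$ is computably isomorphic to one of them. Two of them, $T_c$ and $T_{c'}$, are computably isomorphic if and only if $c'-c\in B$. Hence $T_0$ has computable dimension $n$.*

*Proof.* By (4.1), a $k$-isomorphism $F_c\to F_{c'}$ extends by the identity on $J$ to an isomorphism $T_c\to T_{c'}$. The extension is computable if the original map is.

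Conversely, every isomorphism $T_c\to T_{c'}$ fixes $k$ by Lemma 4.1. Since $M/k$ is normal, (4.1) shows that it maps $F_c$ onto $F_{c'}$. So the assertions about the fields $T_c$ follow from Proposition 3.2(1) and (2).

Now let $C$ be a computable copy of $T_0$, and fix any isomorphism $h:T_0\to C$. Using the single parameter $h(t)$, regard $C$ as a computable extension of $k$. The restriction $h|_J$ is computable, because the relevant roots of $h(t)$ and $h(t)+1$ are unique.

By (4.1), $h(F_0)$ consists of the elements of $C$ whose minimal polynomial over $k$ has a root in $M$. It is therefore c.e. Proposition 3.2(3) gives a computable $k$-isomorphism $F_c\to h(F_0)$ for some $c\in Z$. Its tensor product with $h|_J$ is a computable isomorphism $T_c\to C$. ∎

### 4.2. Proof of Theorem A(2)

Algebraic fields of positive characteristic are computably categorical [FS], which gives necessity.

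For sufficiency, put $T_c=F_c$ in characteristic $0$, and use the fields $T_c$ above in characteristic $p$. Let $\bar z$ be a finite tuple of indeterminates. We show that $T_0(\bar z)$ has computable dimension $n$. Varying the length of $\bar z$ then gives all the required transcendence degrees.

The fields $T_c(\bar z)$ with $c\in Z$ are computable copies of $T_0(\bar z)$. Every isomorphism $f:T_c(\bar z)\to T_{c'}(\bar z)$ maps $T_c$ onto $T_{c'}$:

- In characteristic $0$, these are the subfields of algebraic elements.
- In characteristic $p$, the element $f(t)$ is an $\ell_0^j$th power for every $j$. Unique factorization in $T_{c'}[\bar z]$ gives $f(t)\in T_{c'}$. The fields $T_c$ and $T_{c'}$ are then the relative algebraic closures of $\mathbb F_p(t)$ and $\mathbb F_p(f(t))$, respectively.

Conversely, a computable isomorphism $T_c\to T_{c'}$ extends computably by fixing $\bar z$. Hence $T_c(\bar z)$ and $T_{c'}(\bar z)$ are computably isomorphic exactly when $c'-c\in B$.

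Finally, let $h:T_0(\bar z)\to C$ be an isomorphism onto a computable field. The subfield $h(T_0)$ is c.e., since it consists of the elements algebraic over the finitely generated field $h(k)$. It is therefore computably isomorphic to some $T_c$ with $c\in Z$. Sending $\bar z$ to the finite tuple $h(\bar z)$ extends this to a computable isomorphism $T_c(\bar z)\to C$.

The computable dimension of $T_0(\bar z)$ is thus $|Z/B|=n$. ∎
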